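# The exact price of universality in outlier hypothesis testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Nitinawarat and Veeravalli showed that outlier sequences can be identified without knowing the underlying distributions, with an error exponent that tends to the known-distribution optimum $2B(\mu,\pi)$ as the number $M$ of sequences tends to infinity. We determine what is possible at finite $M$. For one outlier we find the exact minimax exponent for every $M\ge3$, every finite alphabet and every Bhattacharyya separation. On three or more letters, the generalized likelihood test is minimax exactly above an explicit separation. Giving half weight to the reference data yields a test that is minimax at small separations. With several identically distributed outliers, one test attains exactly $2B(\mu,\pi)$ at finite $M$, for all pairs up to a threshold that is sharp on three or more letters. We also treat growing $M$ and general alphabets.

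## 1. Setting and previous results

Let $\mathcal Y$ have $K\ge2$ letters. We observe $M$ independent sequences of $n$ i.i.d. symbols each. The sequences in an unknown set $S$, of known size $T<M/2$, have law $\mu$, and the others have law $\pi$. Write $P_S^{\mu,\pi}$ for the law on $\mathcal Y^M$ of one symbol from each sequence.

A test $\delta$ estimates $S$ without knowing $(\mu,\pi)$. Let $e_n(\mu,\pi)$ be its error probability, maximized over $S$, and put
$$E_\delta(\mu,\pi)=\liminf_{n\to\infty}-\tfrac1n\log e_n(\mu,\pi).$$
As in [1], the pairs in Theorems 1–4 are distinct and have full support. Auxiliary pairs in the proofs may be arbitrary.

Define
$$\rho(p,q)=\sum_y\sqrt{p(y)q(y)},\qquad \theta(p,q)=\arccos\rho(p,q),\qquad L(x)=-\log\cos x.$$
The Bhattacharyya distance is $B(p,q)=L(\theta(p,q))$. The angle $\theta(p,q)$ is the spherical distance between the unit vectors $\sqrt p$ and $\sqrt q$, so it is a metric.

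**Fixed $M$.** Li, Nitinawarat and Veeravalli [1] proved that $2B(\mu,\pi)$ is the optimal exponent when $\mu,\pi$ are known. For $T=1$, they expressed the exponent of the generalized likelihood (GL) test as an optimization problem with positive value. Their Theorem 3 states
$$E_{\rm GL}(\mu,\pi)\ge\min\Big\{2B(\mu,q):\ D(q\|\pi)\le\frac{2B(\mu,\pi)-\log\min_y\pi(y)}{M-1}\Big\}.\tag{1}$$
Hence $E_{\rm GL}\to2B$ as $M\to\infty$. Their Theorem 10 is the analogue for $T\ge2$. Their Example 1 shows that $2B$ is not universally attainable for $M=3$.

The bound (1) falls short of $2B$ by at least order $M^{-1/2}$. Indeed, $q=\pi+t(\mu-\pi)$ has $D(q\|\pi)=O(t^2)$ and, by convexity, $B(\mu,q)\le(1-t)B(\mu,\pi)$.

**Growing $M$.** Geiger, Koch, Mihaljević and Toller [2] attain $2B$ when $\log M_n=o(n)$, $M_n/n\to\infty$ and $T_n=o(M_n)$. For general $T_n<M_n/2$, they obtain $2B$ for a weaker criterion, the "typical error exponent".

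**Other work.** Later papers study low-complexity tests [3], tests with a reject option [4], sequential tests [5] and continuous observations [6]. In neighbouring two-hypothesis problems with training data, [7] finds simultaneously minimax tests in Gaussian and locally asymptotically normal models. With a known null hypothesis, [8] attains the optimal Neyman–Pearson exponent at a finite training ratio. I know of no earlier matching bounds at finite $M$ for the fully universal problem of [1].

## 2. New results

For $\theta\in[0,\pi/2]$ put
$$F_T(\theta)=\min_{0\le\varphi\le\theta}\big[2T\,L(\theta-\varphi)+(M-2T)L(\varphi)\big].$$

### One outlier

Let $T=1$, $m=M-2$ and $F=F_1$. Define
$$H(\theta)=-2\log\sin\theta-m\log\sin2\theta,\qquad J(\theta)=-\log\max_{0\le s\le1}(\cos\theta+s)^2(1-s^2)^m,$$
$$\theta_1=\arctan\sqrt{1+4/m},\qquad \theta_2=\arctan(1+2/m).$$
Then $\pi/4<\theta_1<\theta_2$. The functions $F_T$ and $J$ are continuous and nondecreasing on $[0,\pi/2]$.

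For $0<\theta<\pi/2$, let $\mathcal C(\theta)$ be the set of full-support pairs with $\theta(\mu,\pi)\ge\theta$. The minimax exponent is
$$V(\theta)=\sup_\delta\ \inf_{(\mu,\pi)\in\mathcal C(\theta)}E_\delta(\mu,\pi).$$
A test attaining the supremum is *minimax at $\theta$*.

**Theorem 1.** For every $M\ge3$ and $K\ge3$,
$$V(\theta)=\begin{cases}F(\theta),&0<\theta\le\theta_1,\\ H(\theta),&\theta_1\le\theta\le\theta_2,\\ J(\theta),&\theta_2\le\theta<\pi/2.\end{cases}$$
For $K=2$ the same holds, with the last line replaced by $\min\{H(\theta),2L(\theta)\}$.

To describe the tests, let
$$G_\kappa(a,c)=\min_\nu\,[D(a\|\nu)+\kappa D(c\|\nu)].$$
The minimum is attained at $\nu=(a+\kappa c)/(1+\kappa)$. This is the statistic used by Gutman [9].

Let $\gamma_i$ be the empirical distribution of sequence $i$, and let $c_{ij}$ be the average of the $\gamma_k$ with $k\ne i,j$. The *$\kappa$-test* outputs the index $i$ for which
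$$G_\kappa(\gamma_i,c_{ij})>G_\kappa(\gamma_j,c_{ij})\quad\text{for all }j\ne i.$$
If there is no such index, it outputs anything.

The GL test minimizes $U_i=\min_\nu\sum_{k\ne i}D(\gamma_k\|\nu)$. Since $U_i=G_m(\gamma_j,c_{ij})+\sum_{k\ne i,j}D(\gamma_k\|c_{ij})$, it is a $\kappa$-test with $\kappa=m$. We call the case $\kappa=m/2$ the *half-weight test*.

**Theorem 2.** Let $M\ge3$ and $K\ge2$. In (a) and (b), write $B=B(\mu,\pi)$.

- (a) For every pair, the half-weight test has exponent at least $F(\theta(\mu,\pi))\ge2B-2(e^{2B}-1)/(M-2)$. It is minimax at all $\theta\le\theta_1$ simultaneously.
- (b) For every pair, $E_{\rm GL}(\mu,\pi)\ge J(\theta(\mu,\pi))\ge2B-e^{2B}/(M-2)$.
- (c) No test is minimax at two distinct points of $[\theta_1,\theta_2]$. In particular, no test is minimax throughout an interval that strictly contains $(0,\theta_1]$.
- (d) The GL test is not minimax at any $\theta<\theta_2$. For $K\ge3$, it is therefore minimax at $\theta$ if and only if $\tan\theta\ge M/(M-2)$.

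The loss of order $M^{-1/2}$ in (1) thus becomes $O(1/M)$, with no dependence on $K$ or $\min_y\pi(y)$. The constants are sharp: for $K\ge3$ and fixed $\theta$,
$$2L(\theta)-V(\theta)=\frac{\min\{2\tan^2\theta,\ \sec^2\theta\}}{M}+O(M^{-2}).\tag{2}$$

### Several outliers

For $T\ge2$ put
$$\Lambda_1=\tfrac12\log\big((T-1)(M-T-1)\big),\qquad \Lambda_2=\inf\{2L(\theta):F_T(\theta)<2L(\theta)\},$$
and let $\Lambda=\min\{\Lambda_1,\Lambda_2\}$.

**Theorem 3.** Let $T\ge2$ and $M\ge2T+1$.

- (a) There is a test such that, for every pair,
$$E_\delta(\mu,\pi)\ge\min\{2B(\mu,\pi),\ F_T(\theta(\mu,\pi)),\ \Lambda_1\}.$$
In particular, $E_\delta(\mu,\pi)=2B(\mu,\pi)$ whenever $2B(\mu,\pi)\le\Lambda$.
- (b) $\Lambda>0$ if and only if $T(M-2T)>M$. Moreover, $\Lambda=\Lambda_1$ whenever $(T-1)(M-2T-4)\ge4$, and hence whenever $M\ge2T+8$.
- (c) If $K\ge3$ and $\Lambda'>\Lambda$, no test attains $2B(\mu,\pi)$ for all pairs with $2B(\mu,\pi)\le\Lambda'$.

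For example, take the pair $\mu=(0.3,0.7)$, $\pi=(0.7,0.3)$ from [1], for which $2B\approx0.174$. With one outlier and $M=100$, (1) gives about $0.110$, while Theorem 2(a) gives at least $0.170$. With two outliers, Theorem 3 and (12) below give exactly $2B$ for every $M\ge9$.

**Theorem 4.** Fix $K$. Suppose $M_n\to\infty$, $\log M_n=o(n)$, $T_n\ge1$ and $M_n\ge2T_n+2$. Then one test has exponent $2B(\mu,\pi)$ for every pair. If instead $M_n=2T_n+1$, no test does.

This removes the assumptions $M_n/n\to\infty$ and $T_n=o(M_n)$ of [2] for the ordinary error exponent. The tests of [2] are computationally cheaper than ours.

**Corollary 5.** For fixed $M$ and $T$, the lower bounds in Theorems 2(a), 2(b) and 3(a) are attainable for all pairs of probability measures on any countably generated measurable space, such as $\mathbb R^k$.

## 3. Tools

Throughout, $u=\sqrt\mu$, $v=\sqrt\pi$, $u'=\sqrt{\mu'}$ and $v'=\sqrt{\pi'}$. We write $|\cdot|$ for the Euclidean norm and $x_\pm=\max(\pm x,0)$. We use the standard inequalities
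$$D(q\|p)+D(q\|p')\ge2B(p,p'),\quad\text{with equality for }q\propto\sqrt{pp'},\tag{3}$$
$$D(q\|p)\ge\langle q,f\rangle-\log\langle p,e^f\rangle\quad\text{for every }f:\mathcal Y\to\mathbb R.\tag{4}$$
The triangle inequality for angles gives, for every $\nu$,
$$2T\,B(\mu,\nu)+(M-2T)B(\pi,\nu)\ge F_T(\theta(\mu,\pi)).\tag{5}$$

### 3.1 A two-point converse

The law of large numbers gives the usual change-of-measure bound:
$$Q^n(A_n)\ge\tfrac12\ \text{ infinitely often}\quad\Longrightarrow\quad\liminf_n-\tfrac1n\log P^n(A_n)\le D(Q\|P).\tag{6}$$

**Lemma 6.** Let $P=P_S^{\mu,\pi}$ and $P'=P_{S'}^{\mu',\pi'}$ with $S\ne S'$, and let $Q$ be any law on $\mathcal Y^M$. No test has both $E_\delta(\mu,\pi)>D(Q\|P)$ and $E_\delta(\mu',\pi')>D(Q\|P')$.

*Proof.* The events $\{\delta\ne S\}$ and $\{\delta\ne S'\}$ cover the sample space. Apply (6) to one of them. ∎

We shall use Lemma 6 with pairs that lack full support. This is legitimate because the inequalities producing a contradiction are strict, and $D(Q\|\cdot)$ is continuous wherever it is finite.

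The approximating pairs can be kept in $\mathcal C(\theta)$. Suppose a pair has angle at least $\theta$ and $\mu(y)=0$. Moving $\pi$ slightly towards the point mass at $y$ multiplies $\rho$ by a factor less than one, so the angle then exceeds $\theta$. A further small perturbation gives full support. The case $\pi(y)=0$ is symmetric.

### 3.2 A weighted likelihood test

If $|S\setminus S'|=d$, the Bhattacharyya distance between $P_S^{\mu,\pi}$ and $P_{S'}^{\mu',\pi'}$ is
$$B_d=d\,[B(\mu,\pi')+B(\mu',\pi)]+(T-d)B(\mu,\mu')+(M-T-d)B(\pi,\pi'),$$
with the convention $0\cdot\infty=0$.

Let $\Theta$ be a compact set of pairs and let $w:\Theta\to[0,\infty)$ be continuous. The *$w$-test* chooses $S$ to maximize
$$\max_{(\mu,\pi)\in\Theta}e^{nw(\mu,\pi)}\,(P_S^{\mu,\pi})^n(\text{data}).$$
Weighting likelihoods by a target exponent is the competitive minimax idea of Feder and Merhav [10].

**Lemma 7.** Fix $(\mu,\pi)\in\Theta$. Write $w=w(\mu,\pi)$ and $w'=w(\mu',\pi')$, and put
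$$\Delta_d=\inf_{(\mu',\pi')\in\Theta}\Big[B_d-\frac{w+w'}2\Big].$$
The $w$-test satisfies
$$e_n(\mu,\pi)\le(nM+1)^{2K}e^{-nw}\sum_{d=1}^T\binom Td\binom{M-T}d e^{-n\Delta_d}.\tag{7}$$
In particular, for fixed $M$, its exponent is at least $w$ if every $\Delta_d\ge0$.

*Proof.* The likelihood under $S'$ depends on the data only through the letter counts pooled over $S'$ and over its complement. So the maximizing pair can be selected from a fixed list of at most $(nM+1)^{2K}$ pairs.

An error implies $e^{nw}P^n\le e^{nw'}P'^n$ at the observed data, for some $S'\ne S$ and some listed pair. On that event,
$$P^n\le e^{n(w'-w)/2}\sqrt{P^nP'^n}.$$
Its probability is therefore at most $e^{n(w'-w)/2-nB_d}\le e^{-nw-n\Delta_d}$. Sum over the list and over $S'$. ∎

### 3.3 Two convex functions and mirror pairs

Fix $0<\theta<\pi/2$ and a real $m>0$, and let $\tau=\tan\theta$. The functions
$$g(\varphi)=2L((\theta-\varphi)_+)+mL(\varphi),\qquad j(s)=-2\log(\cos\theta+s)-m\log(1-s^2)$$
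are convex. With $m=M-2$, their minima are $F(\theta)$ and $J(\theta)$. With $m=(M-2T)/T$, we have $T\min g=F_T(\theta)$. The minimizer $\varphi^*$ of $g$ lies in $(0,\theta)$ and satisfies $2\tan(\theta-\varphi^*)=m\tan\varphi^*$.

Put $\varphi_0=2\theta-\pi/2$ and $s_0=\sin\theta-\cos\theta$, so that $\cos\varphi_0=1-s_0^2=\sin2\theta$. For $\theta>\pi/4$, direct calculation gives
$$g(\varphi_0)=j(s_0)=H(\theta),\qquad g'(\varphi_0)=\frac{m(\tau^2-1)-4}{2\tau},\qquad j'(s_0)=\frac{m(\tau-1)-2}{\sin\theta}.\tag{8}$$
For $\theta\le\pi/4$ we have $\varphi_0\le0$. Hence $\varphi^*\ge\varphi_0$ whenever $\tau^2\le1+4/m$, and $\varphi^*>\varphi_0$ whenever $\tau^2<1+4/m$.

Let $\sigma$ exchange letters 1 and 2. Take disjoint $S,S'$, and put $P=P_S^{\mu,\pi}$, $P'=P_{S'}^{\sigma\mu,\sigma\pi}$ and $Q\propto\sqrt{PP'}$. Exchanging the coordinates in $S$ with those in $S'$, and applying $\sigma$ to every symbol, swaps $P$ and $P'$ and fixes $Q$. So (3) gives
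$$D(Q\|P)=D(Q\|P')=2T\,B(\mu,\sigma\pi)+(M-2T)B(\pi,\sigma\pi).\tag{9}$$

Write $e(x)=(\cos x,\sin x)$, padding vectors with zeros when needed. For $\max(0,\varphi_0)\le\varphi\le\theta$, the vectors
$$u=e(\pi/4-\varphi/2+\theta),\qquad v=e(\pi/4-\varphi/2)\tag{10}$$
are nonnegative. They give $\theta(\mu,\pi)=\theta$, $\theta(\pi,\sigma\pi)=\varphi$ and $\theta(\mu,\sigma\pi)=\theta-\varphi$. For this pair, (9) equals $Tg(\varphi)$ with $m=(M-2T)/T$.

## 4. One outlier

### 4.1 The exponent bounds in Theorem 2(a),(b)

Suppose $i$ is the outlier and the $\kappa$-test errs. Then, for some $j$, the triple $(a,b,c)=(\gamma_i,\gamma_j,c_{ij})$ satisfies $G_\kappa(a,c)\le G_\kappa(b,c)$. A given triple of empirical distributions has probability at most $e^{-nI}$, where
$$I=D(a\|\mu)+D(b\|\pi)+mD(c\|\pi).$$
Counting the triples gives
$$e_n\le M(nM+1)^{3K}\exp\big(-n\inf\{I:G_\kappa(a,c)\le G_\kappa(b,c)\}\big).\tag{11}$$
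Fix a triple satisfying the constraint, and let $\nu=(a+\kappa c)/(1+\kappa)$ and $\theta=\theta(\mu,\pi)$.

**Half weight, $\kappa=m/2$.** We have
$$D(b\|\pi)+\tfrac m2D(c\|\pi)\ge G_\kappa(b,c)\ge G_\kappa(a,c)=D(a\|\nu)+\tfrac m2D(c\|\nu).$$
By (3) and (5),
$$I\ge[D(a\|\mu)+D(a\|\nu)]+\tfrac m2[D(c\|\pi)+D(c\|\nu)]\ge2B(\mu,\nu)+mB(\pi,\nu)\ge F(\theta).$$

**GL, $\kappa=m$.** Let $p=(b+mc)/(m+1)$. Then
$$D(b\|\pi)+mD(c\|\pi)=G_m(b,c)+(m+1)D(p\|\pi).$$
The constraint and (3) give
$$I\ge2B(\mu,\nu)+mD(c\|\nu)+(m+1)D(p\|\pi).$$

By the intermediate value theorem, there is $t>0$ such that $r=t\sqrt\nu$ satisfies $t^2=\sum_y v\max(v,r)$. Put
$$h=(r-v)_+,\qquad s=|h|,\qquad f=\log\frac{\max(v,r)}v\ge0.$$
Then $\langle\pi,e^f\rangle=t^2=1+\langle v,h\rangle$, and
$$t^2\langle\nu,e^{-f}\rangle=\sum_y r\min(v,r)=t^2-\langle r,h\rangle=1-s^2.$$
In particular $s<1$. Using (4), $\langle b,f\rangle\ge0$ and $r\le v+h$, we obtain
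$$\begin{aligned}(m+1)D(p\|\pi)&\ge m\langle c,f\rangle-(m+1)\log t^2,\\ mD(c\|\nu)&\ge-m\langle c,f\rangle+m\log t^2-m\log(1-s^2),\\ 2B(\mu,\nu)&=\log t^2-2\log\langle u,r\rangle\ge\log t^2-2\log(\cos\theta+s).\end{aligned}$$
Adding these gives $I\ge j(s)\ge J(\theta)$.

**Explicit losses.** We have $L(\theta-\varphi)\ge L(\theta)-\varphi\tan\theta$ and $L(\varphi)\ge\varphi^2/2$. Likewise, $j(s)\ge2L(\theta)-2s\sec\theta+ms^2$. Minimizing the resulting quadratics gives
$$F(\theta)\ge2L(\theta)-\frac{2\tan^2\theta}m,\qquad J(\theta)\ge2L(\theta)-\frac{\sec^2\theta}m.$$
Since $\sec^2\theta=e^{2B}$, these are the stated bounds. The choices $\varphi=2\tan\theta/m$ and $s=\sec\theta/m$ show that both are tight up to $O(m^{-2})$. ∎

### 4.2 Proof of Theorem 1

**Upper bounds.** By Lemma 6, $V(\theta)$ is at most the value (9) of any pair with angle $\theta$.

For $\theta\le\theta_1$, use (10) with $\varphi=\varphi^*$ to get $V\le F$. For $\theta\ge\theta_1$, use $\varphi=\varphi_0$ to get $V\le H$.

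For $\theta\ge\theta_2$, the minimizer $s$ of $j$ lies in $[0,s_0]$ by (8). With $\rho=\cos\theta$ and $K\ge3$, we may therefore take
$$u=(0,1,0),\qquad v=\big(\rho+s,\ \rho,\ \sqrt{1-\rho^2-(\rho+s)^2}\big).$$
Then $\langle u,v\rangle=\rho$, $\langle u,\sigma v\rangle=\rho+s$ and $\langle v,\sigma v\rangle=1-s^2$. So $V\le j(s)=J$.

Finally, $V\le2L$ always holds, by the known-distribution optimum.

**Lower bounds.** Section 4.1 and monotonicity give $V\ge F$ and $V\ge J$.

For the remaining cases we use Lemma 7, with $\Theta=\{\theta(\mu,\pi)\ge\theta\}$ and $w$ constant. It suffices to bound $B_1$ from below. Let $\theta\ge\theta_1$ and $\varphi=\theta(\pi,\pi')$.

*Case 1: $\varphi\ge\varphi_0$.* The triangle inequality, convexity and (8) give $B_1\ge g(\varphi)\ge g(\varphi_0)=H(\theta)$.

*Case 2: $\varphi<\varphi_0$ and $\theta\le\theta_2$.* Put $s_1=|(v'-v)_+|$, $s_2=|(v-v')_+|$ and $s=\sqrt{1-\cos\varphi}<s_0$. Then $s_1^2+s_2^2=|v-v'|^2=2s^2$, so
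$$\langle u,v'\rangle\langle u',v\rangle\le(\cos\theta+s_1)(\cos\theta+s_2)\le(\cos\theta+s)^2.$$
By convexity and (8), $B_1\ge j(s)\ge j(s_0)=H(\theta)$. Cases 1 and 2 prove $V=H$ on $[\theta_1,\theta_2]$ for all $K\ge2$.

*Case 3: $\varphi<\varphi_0$ and $K=2$.* Write $u,v,u',v'$ as $e(x),e(y),e(x'),e(y')$, with arguments in $[0,\pi/2]$.

If $x-y$ and $x'-y'$ had opposite signs, one of $y,y'$ would be at most $\pi/2-\theta$ and the other at least $\theta$. That would give $\varphi\ge\varphi_0$. So they have the same sign, and
$$|x-y'|+|x'-y|\ge|(x-y)+(x'-y')|\ge2\theta.$$
Convexity gives $B_1\ge2L(\theta)$. Cases 1 and 3 prove the binary statement. ∎

The minimax claim in Theorem 2(a) follows. So does (2), because $\theta_1$ and $\theta_2$ decrease to $\pi/4$ as $M\to\infty$.

### 4.3 Proof of Theorem 2(c)

Let $\theta_1\le\theta'<\theta\le\theta_2$. Identify a law on two letters with the mass of letter 1. For small $t>0$, take
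$$\mu=\sin^2t,\qquad \pi=\sin^2(\theta+t),\qquad \mu'=1,\qquad \pi'=\cos^2\theta'.$$
The two pairs have angles $\theta$ and $\theta'$. Since $\tan\theta>\tan\theta'>1$, we can choose $\lambda>0$ with
$$\lambda\log\tan\theta'<1<\lambda\log\tan\theta.$$

Put $\ell=t\log(1/t)$ and $c=\frac12+\frac{\lambda\ell}{2m}$. Let $Q$ be the product law with marginals $(t,1,c,\dots,c)$, and let $P=P^{\mu,\pi}_{\{1\}}$ and $P'=P^{\mu',\pi'}_{\{2\}}$.

The derivative of $D(c\|p)$ in $c$ at $c=\frac12$ is $\log\frac{1-p}p$, and $\ell^2=O(t)$. Hence
$$\begin{aligned}D(Q\|P)&=D(t\|\sin^2t)-\log\sin^2(\theta+t)+mD(c\|\sin^2(\theta+t))\\&=H(\theta)+(1-\lambda\log\tan\theta)\,\ell+O(t),\\ D(Q\|P')&=D(t\|\cos^2\theta')+mD(c\|\cos^2\theta')\\&=H(\theta')-(1-\lambda\log\tan\theta')\,\ell+O(t).\end{aligned}$$
For small $t$, these are strictly below $V(\theta)$ and $V(\theta')$ respectively. Lemma 6 finishes the proof. ∎

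### 4.4 Proof of Theorem 2(d)

By (8), $J(\theta_2)=H(\theta_2)$, so the GL test is minimax at $\theta_2$. By (c), it is not minimax anywhere in $[\theta_1,\theta_2)$.

Now let $\theta<\theta_1$, and take the pair (10) with $\varphi=\varphi^*$. Both laws are positive on letters 1 and 2. The law $Q$ in (9) is $a\times b\times c^m$, where
$$a\propto u\cdot\sigma v,\qquad b=\sigma a,\qquad c=(\tfrac12,\tfrac12).$$
At this triple, $I=F(\theta)$ and $W:=G_m(a,c)-G_m(b,c)=0$. We show that $I$ and $W$ can be decreased together.

Multiply the identity $\sin\theta\cdot\sigma v=\sin\varphi\cdot u+\sin(\theta-\varphi)\cdot v$ coordinatewise by $\sigma v$. Using $2\tan(\theta-\varphi)=m\tan\varphi$, we get
$$\sigma\pi=\frac{a+(m/2)c}{1+m/2}.$$

Write $a(2)=(1+t)/2$, where $0<t<1$. Put $l(x)=\log\frac{x+t}{x-t}$, and let $l_1=l(1)$, $l_2=l(1+m/2)$ and $l_3=l(1+m)$. The log-odds of letter 2 are as follows.

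| law | $a$ | $\pi$ | $\mu$ | $\frac{a+mc}{m+1}$ | $\frac{b+mc}{m+1}$ |
|---|---|---|---|---|---|
| log-odds | $l_1$ | $-l_2$ | $2l_1-l_2$ | $l_3$ | $-l_3$ |

Holding $b$ fixed, the gradients in the variables $(a(2),c(2))$ are
$$\nabla I=(l_2-l_1,\ ml_2),\qquad \nabla W=(l_1-l_3,\ -2ml_3).$$
Their determinant is $m\,l_1l_2l_3\,(2/l_2-1/l_1-1/l_3)$. It is positive because $1/l$ is strictly concave: since $l(x)>2t/x$,
$$(1/l)''=\frac{4t\,(2t-xl)}{(x^2-t^2)^2\,l^3}<0.$$

So some nearby triple has $I<F(\theta)$ and $W<0$. Under the corresponding product law, the GL test rejects index 1 with probability tending to one. By (6), and approximation within $\mathcal C(\theta)$ if $K>2$, its worst-case exponent is less than $F(\theta)=V(\theta)$.

For $K\ge3$ and $\theta\ge\theta_2$, minimaxity follows from (b) and Theorem 1. ∎

## 5. Several outliers: proof of Theorem 3

Put $N=M-2T$, $\alpha=T-1$ and $\beta=M-T-1$, so that $e^{\Lambda_1}=\sqrt{\alpha\beta}$. We use two elementary facts.

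First, for $A,C>0$ and $x,y\in[0,\pi/2]$,
$$(1+\sqrt{AC}\,\sin x\sin y)\cos^Ax\,\cos^Cy\le1.\tag{A}$$
Indeed, the first factor is at most $\exp\frac12(A\sin^2x+C\sin^2y)$, and $\cos x\le\exp(-\frac12\sin^2x)$.

Second, the Binet–Cauchy identity gives
$$\langle u,v'\rangle\langle u',v\rangle=\langle u,v\rangle\langle u',v'\rangle-\langle u\wedge u',\,v\wedge v'\rangle.\tag{B}$$
Here $|u\wedge u'|=\sin\theta(\mu,\mu')$ and $|v\wedge v'|=\sin\theta(\pi,\pi')$.

### Part (a)

Fix $0<\Lambda_0\le\Lambda_1$. Let $\Theta$ be the set of all pairs, and set
$$w(\mu,\pi)=\min\{2B(\mu,\pi),\ F_T(\theta(\mu,\pi)),\ \Lambda_0\}.$$
We claim that $B_d\ge(w+w')/2$ for $1\le d\le T$. Since
$$B_d=\frac{(T-d)B_1+(d-1)B_T}{T-1},$$
only $d=1$ and $d=T$ need checking.

For $d=T$, apply (5) to each pair:
$$B_T=\big[TB(\mu,\pi')+\tfrac N2B(\pi,\pi')\big]+\big[TB(\mu',\pi)+\tfrac N2B(\pi',\pi)\big]\ge\frac{w+w'}2.$$

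For $d=1$, put $x=\theta(\mu,\mu')$, $y=\theta(\pi,\pi')$ and $z=e^{-(w+w')/2}$. The definition of $w$ gives $\langle u,v\rangle\langle u',v'\rangle\le z$ and $1\le z\sqrt{\alpha\beta}$. By (B) and Cauchy–Schwarz,
$$\langle u,v'\rangle\langle u',v\rangle\le z\,(1+\sqrt{\alpha\beta}\,\sin x\sin y).$$
By (A),
$$e^{-B_1}=\langle u,v'\rangle\langle u',v\rangle\cos^\alpha x\,\cos^\beta y\le z.$$

This proves the claim, and Lemma 7 with $\Lambda_0=\Lambda_1$ gives the stated bound. If $2L(\theta)\le\Lambda_2$, then $F_T(\theta)\ge2L(\theta)$, by the definition of $\Lambda_2$ and continuity. So the bound equals $2B$ when $2B\le\Lambda$, and no test exceeds $2B$. ∎

### Part (b)

Suppose $TN\le M$. The power series of $L$ shows that $L(\lambda\theta)<\lambda^2L(\theta)$ for $0<\lambda<1$. Taking $\varphi=2T\theta/M$ gives
$$F_T(\theta)<\frac{2TN^2+4T^2N}{M^2}L(\theta)=\frac{2TN}ML(\theta)\le2L(\theta)$$
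for every $\theta\in(0,\pi/2)$. Hence $\Lambda=0$.

Suppose $TN>M$, which is equivalent to $\alpha(N-2)>2$. Put $C=N/2-1$, and assume $\cos\theta\ge(\alpha C)^{-1/2}$. For $x,\varphi\ge0$ with $x+\varphi=\theta$,
$$\cos x\cos\varphi=\cos\theta+\sin x\sin\varphi\le\cos\theta\,(1+\sqrt{\alpha C}\,\sin x\sin\varphi).$$
By (A), $\cos^Tx\,\cos^{N/2}\varphi\le\cos\theta$. This says $F_T(\theta)\ge2L(\theta)$. Therefore
$$\Lambda_2\ge\log\frac{(T-1)(M-2T-2)}2>0.\tag{12}$$
Also $\Lambda_1>0$, so $\Lambda>0$.

Finally, $\alpha(N-4)\ge4$ implies $\alpha(N-2)>2$ and $\alpha(\alpha+N)\le\alpha^2(N-2)^2/4$. As $\beta=\alpha+N$, (12) then gives $\Lambda_1\le\Lambda_2$. ∎

### Part (c)

By Lemma 6, it suffices to find two pairs with $2B<\Lambda'$, distinct sets $S,S'$, and a law $Q$ such that
$$D(Q\|P)<2B(\mu,\pi)\qquad\text{and}\qquad D(Q\|P')<2B(\mu',\pi').\tag{13}$$
These strict inequalities persist when the pairs are perturbed to full support.

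**Case 1: $\Lambda_2<\Lambda'\le\Lambda_1$.** Choose $\theta$ with $F_T(\theta)<2L(\theta)<\Lambda'$. By (b), $\alpha(N-4)<4$, that is, $\alpha N<4T=4\alpha+4$. Hence
$$\sec^2\theta<\sqrt{\alpha(\alpha+N)}<\alpha+2<2+4T/N.$$
Thus $\tan^2\theta<1+4/m$ for $m=N/T$, and the pair (10) is available with $\varphi=\varphi^*$. For this pair and its mirror image, both divergences in (9) equal $F_T(\theta)<2L(\theta)$. This is (13).

**Case 2: $\Lambda'>\Lambda_1$.** Choose $\theta\in(0,\pi/2)$ and $\varepsilon\in(0,1)$ such that $\rho_0=\sqrt{1-\varepsilon^2}\cos\theta$ satisfies
$$\Lambda_1<2L(\theta)<-2\log\rho_0<\Lambda'.$$
Fix $x>0$ with $x+\theta<\pi/2$. For small $h>0$ and $|z|\le z_h:=h/\sqrt{\log(1/h)}$, define on three letters
$$\begin{aligned}u&=\big(\sqrt{1-\varepsilon^2}\,e(x),\ \varepsilon\big),& u'&=\big(\sqrt{1-\varepsilon^2}\,e(x+h/\sqrt\alpha),\ \varepsilon\big),\\ v&=\big(\sqrt{1-z_-^2}\,e(x+\theta),\ z_-\big),& v'&=\big(\sqrt{1-z_+^2}\,e(x+\theta-h/\sqrt\beta),\ z_+\big).\end{aligned}$$
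Write $B=B(\mu,\pi)$ and $B'=B(\mu',\pi')$. Both tend to $-\log\rho_0$ as $h\to0$, so $2B,2B'<\Lambda'$ for small $h$. All estimates below are uniform in $z$. Take $|S\setminus S'|=1$ and $Q\propto\sqrt{PP'}$.

*Step 1: the sum of the two inequalities in (13) holds.* We have
$$v\wedge v'=-\frac h{\sqrt\beta}\,\mathbf e_1\wedge\mathbf e_2+o(h).$$
Also $u\wedge u'=O(h)$, and its $\mathbf e_1\wedge\mathbf e_2$ coefficient is $(1-\varepsilon^2)h/\sqrt\alpha+o(h)$. So (B) gives
$$B(\mu,\pi')+B(\mu',\pi)=B+B'-\frac{h^2}{\sqrt{\alpha\beta}\,\cos^2\theta}+o(h^2).$$
Each of $\alpha B(\mu,\mu')$ and $\beta B(\pi,\pi')$ is at most $h^2/2+o(h^2)$. The condition $2L(\theta)>\Lambda_1$ means $\sqrt{\alpha\beta}\cos^2\theta<1$. Hence $B_1<B+B'$ for small $h$, and (3) gives
$$D(Q\|P)+D(Q\|P')=2B_1<2B+2B'.\tag{14}$$

*Step 2: $z$ can be chosen to balance the two inequalities.* Put
$$R(z)=[D(Q\|P)-2B]-[D(Q\|P')-2B'],\qquad \Gamma(p,p')=\frac{\sum_y\sqrt{pp'}\,\log(p'/p)}{\rho(p,p')},$$
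where terms with $pp'=0$ are zero. The function $\Gamma$ is continuous wherever $\rho>0$. Since $Q$ is a product law,
$$R(z)=\Gamma(\mu,\pi')-\Gamma(\mu',\pi)+\alpha\Gamma(\mu,\mu')+\beta\Gamma(\pi,\pi')-2B+2B'.$$
So $R$ is continuous in $z$.

We have $|u-u'|+|v-v'|=O(h)$, and the masses of letters 1 and 2 are bounded away from zero. Those letters therefore contribute $O(h)$ to $R$ in total, as does $2B'-2B$.

Letter 3 contributes nothing to $\Gamma(\mu,\mu')$ or $\Gamma(\pi,\pi')$. Its remaining contribution is
$$\frac{2\varepsilon z_+\log(z_+/\varepsilon)}{\rho(\mu,\pi')}-\frac{2\varepsilon z_-\log(z_-/\varepsilon)}{\rho(\mu',\pi)}.$$
Consequently,
$$R(\pm z_h)=\mp\big(2\varepsilon/\rho_0+o(1)\big)\,h\sqrt{\log(1/h)}.$$
For small $h$, the function $R$ thus has a zero in $[-z_h,z_h]$. At that zero, (14) implies (13). ∎

## 6. Growing $M$ and general alphabets

**Proof of Theorem 4.** Fix a pair, and let $\theta=\theta(\mu,\pi)$ and $B=B(\mu,\pi)$. We drop the subscript $n$ from $M$ and $T$.

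For those $n$ with $T=1$, use the half-weight test. By (11) and Section 4.1, $e_n\le e^{-n(2B-o(1))}$.

For $T\ge2$, use the test of Theorem 3(a) with
$$\Lambda_0=\min\{\Lambda_1,\sqrt{n/\log M}\}\to\infty.$$
The coefficients $2T$ and $M-2T$ in $F_T$ are both at least 2, and one of them is at least $M/2$. The estimate at the end of Section 4.1 therefore gives $F_T(\theta)\ge2B-4\tan^2\theta/M$. Hence $w(\mu,\pi)\to2B$.

It remains to bound the sum in (7). Put $k_d=\min(d,M-T-d)$ and $c=L(\theta/2)>0$. Then $\binom Td\binom{M-T}d\le M^{2k_d}$. The triangle inequality gives
$$B_d\ge k_d\,[B(\mu,\pi')+B(\pi,\pi')]\ge ck_d.$$
Together with the claim proved in Theorem 3(a), this yields $\Delta_d\ge(ck_d-\Lambda_0)_+$. Once $M^2\le e^{nc}$, the sum in (7) is at most
$$\sum_{d=1}^TM^{2k_d}e^{-n(ck_d-\Lambda_0)_+}\le M^{1+2\Lambda_0/c}=e^{o(n)}.$$
So again $e_n\le e^{-n(2B-o(1))}$.

For the converse statements, Lemma 6 remains valid for growing $M$ when $Q$, $P$ and $P'$ are product laws that differ only in a fixed number of coordinates, with fixed marginals there. Its proof uses only their likelihood ratios. Taking $(\mu',\pi')=(\mu,\pi)$, $|S\setminus S'|=1$ and $Q\propto\sqrt{PP'}$ gives $E_\delta\le2B$.

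If $M=2T+1$, follow Example 1 of [1] and take $(\mu',\pi')=(\pi,\mu)$, with $S,S'$ disjoint. Then $P$ and $P'$ differ in only one coordinate. For $Q\propto\sqrt{PP'}$, the two divergences are positive and sum to $2B$, so each is less than $2B$. No test attains $2B$ for both pairs. ∎

**Proof of Corollary 5.** The bound (7) does not require full support. The bounds
$$e_n\le M(nM+1)^{3K}e^{-nF}\qquad\text{and}\qquad e_n\le M(nM+1)^{3K}e^{-nJ}$$
from Section 4.1 extend to all pairs by continuity.

Choose refining finite partitions that generate the σ-field, the $n$th having at most $\sqrt n$ cells. Apply the finite-alphabet test to the quantized data. All the prefactors are then $e^{o(n)}$.

The densities of $\mu$ and $\pi$ with respect to $(\mu+\pi)/2$ are bounded. By martingale convergence and bounded convergence, the angle of the quantized pair tends to $\theta(\mu,\pi)$. Each of the three exponent bounds is a continuous function of this angle on $[0,\pi/2]$, which proves the claim. ∎

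For $T\ge2$, this paper does not determine the minimax exponent above the threshold $\Lambda$, or the exact threshold for binary alphabets.
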